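# A short proof of well-posedness for parabolic Cauchy problems of Lions type with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher and Hou proved that $\partial_tu-\operatorname{div}A(x)\nabla u=f+\operatorname{div}F$, with bounded measurable complex elliptic $A$, is well posed for initial data in Hardy–Sobolev spaces and sources in weighted tent spaces. We give a short proof in their full range of exponents. Existence and uniqueness both follow from one pointwise estimate for a source supported in a single dyadic time slab.

## 1. Results

Let $A\in L^\infty(\mathbb R^n;\mathbb C^{n\times n})$ satisfy $\operatorname{Re}(A\xi\cdot\bar\xi)\ge\Lambda_0|\xi|^2$ with $\Lambda_0>0$, and let $L=-\operatorname{div}A\nabla$. We study
$$\partial_tu-\operatorname{div}A\nabla u=f+\operatorname{div}F\quad\text{on }(0,\infty)\times\mathbb R^n,\qquad u(0)=u_0.\tag{1}$$
A *weak solution* is a distributional solution in $L^2_{\rm loc}((0,\infty);W^{1,2}_{\rm loc})$. The initial condition means that $u(t)\to u_0$ in $\mathcal D'$.

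**Spaces.** Writing $\fint$ for a mean value, put
$$\|G\|_{X^{s,p}}=\Big\|\Big(\int_0^\infty\!\!\fint_{B(\cdot,\sqrt t)}|G|^2\frac{dy\,dt}{t^{s+1}}\Big)^{1/2}\Big\|_p,\qquad \|G\|_{X^{s,\infty}}=\sup_{x,R}\Big(\int_0^{R^2}\!\!\fint_{B(x,R)}|G|^2\frac{dy\,dt}{t^{s+1}}\Big)^{1/2}.$$
Thus $X^{s,p}$ is the tent space $T^p_{(s+1)/2}$ of [AH]. The parameters of [AH] are related to ours by $s=2\beta+1$ and $s_1=2\gamma+1$.

From now on $\delta$ and $R$ range over $2^{\mathbb Z}$, and $Q$ denotes a dyadic cube with side $\ell(Q)$. For a sequence of functions $a=(a_\delta)$, put
$$\|a\|_{Y^p}=\Big\|\Big(\sum_\delta|a_\delta|^2\Big)^{1/2}\Big\|_p,\qquad \|a\|_{Y^\infty}=\sup_Q\Big(\fint_Q\sum_{\delta\le\ell(Q)}|a_\delta|^2\Big)^{1/2}.$$
For a convolution kernel $\phi$ we write $\phi_\delta=\delta^{-n}\phi(\cdot/\delta)$. Fix $\psi\in\mathcal S$ with $\hat\psi$ supported in an annulus and $\sum_\delta\hat\psi(\delta\xi)=1$ for $\xi\neq0$. Set
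$$\|g\|_{\dot H^{s,p}}=\|(\delta^{-s}\psi_\delta*g)\|_{Y^p}.$$
For $p=\infty$ this is the form of the norm in [FJ, §5].

Let $s<1$. If this norm is finite, then $\sum\psi_\delta*g$ converges in $\mathcal S'$ when $s<n/p$, and modulo constants otherwise. As in [AH], $\dot H^{s,p}$ consists of those $g\in\mathcal S'$ of finite norm that equal their series in this sense.

**Exponents.** Let $p_-\in[\frac n{n+1},2)$ be the lower endpoint of the interval of $p>\frac n{n+1}$ for which $e^{-tL}$ is uniformly bounded on $H^p$ (which is $L^p$ if $p>1$). Let $q_+\in(2,\infty]$ be the upper endpoint of the interval of $q$ for which $\sqrt t\,\nabla e^{-tL^*}$ is uniformly bounded on $L^q$. Put
$$\rho_0=\max(p_-,1),\qquad \sigma_0=n/p_--n/\rho_0\in[0,1].$$
The two thresholds of [AH] are as follows.

- $1/\tilde p_L(s)$ equals $1/p_-+s/n$ for $s\ge-\sigma_0$. On $(-1,-\sigma_0)$ it runs affinely from $1/q_+'$ to $1/\rho_0$.
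- $1/p_-(s,L)$ equals $1/p_-+s/n$ for $s\ge0$. On $(-1,0)$ it runs affinely from $1/q_+'$ to $1/p_-$.

In all three theorems, **$s>-1$ and $\tilde p_L(s)<p\le\infty$.**

**Theorem A (well-posedness).** Let $u_0\in\dot H^{s,p}$ if $s<1$, and let $u_0$ be constant if $s\ge1$. Let $F\in X^{s-1,p}$. Let $f=0$, or let $f\in X^{s_1-2,q}$, where $0<q\le\infty$ and
$$s_1>0,\qquad s_1\ge s,\qquad \frac1q<\frac1{\rho_0}+\frac{s_1}n,\qquad s_1-\frac nq=s-\frac np.$$
Then (1) has a unique weak solution with $\nabla u\in X^{s-1,p}$. It belongs to $C([0,\infty);\mathcal S')$, and
$$\|\nabla u\|_{X^{s-1,p}}\lesssim\|u_0\|_{\dot H^{s,p}}+\|F\|_{X^{s-1,p}}+\|f\|_{X^{s_1-2,q}}.$$
Let $\mathcal E_Lu_0$ be the solution with $f=F=0$. Then $u-\mathcal E_Lu_0\in X^{s,p}$. If also $u_0\in L^2$, then $\mathcal E_Lu_0(t)=e^{-tL}u_0$.

**Theorem B (representation).** Let $u$ be a weak solution of $\partial_tu=\operatorname{div}A\nabla u$ with $\nabla u\in X^{s-1,p}$. Then $u(t)$ has a limit $u_0$ in $\mathcal S'$ as $t\to0$.

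1. If $s<1$, then $u_0=g+c$ with $g\in\dot H^{s,p}$ and $c\in\mathbb C$. Moreover $u=\mathcal E_Lg+c$ and $\|g\|_{\dot H^{s,p}}\approx\|\nabla u\|_{X^{s-1,p}}$.
2. If $s\ge1$ and $p\ge\frac n{n+s-1}$, then $u$ is constant.

**Theorem C (strong continuity).** Let $s<1$ and $p<\infty$. If $p>2$, assume also that $p'>\min\{\tilde p_{L^*}(-s),\,p_-(-s,L^*)\}$. Then for $u_0\in\dot H^{s,p}$ and $u=\mathcal E_Lu_0$,
$$u\in C_0([0,\infty);\dot H^{s,p})\cap C^\infty((0,\infty);\dot H^{s,p}),\qquad\sup_t\|u(t)\|_{\dot H^{s,p}}\approx\|u_0\|_{\dot H^{s,p}}.$$

### Previous work

Theorem A is the main theorem of Auscher and Hou [AH, Theorem 1.7]. Together, Theorems A–C also contain their Theorems 1.3, 1.4 and 1.6. Earlier work on $s=0$ is in [AMP, Z, AP], and the source $f$ was treated in [AH2].

The existence proof in [AH] uses singular integrals on tent spaces [AH2], the Kato square root theorem, maximal regularity, atoms and molecules, and duality and complex interpolation of tent spaces. Uniqueness is proved in four cases, using the interior representation formula of [AMP], slice spaces, and Hardy–Sobolev spaces adapted to $L$.

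Three later papers are relevant.

- Hou [Ho] treats time-dependent coefficients, again with [AH2] and [AMP]. His range does not contain the one above: for example, it excludes $s<0$, $p=\infty$.
- Auscher, Hou, Lorist and Rosén [AHLR] derive tent space bounds from local bounds and off-diagonal decay, by form domination with Hardy-type operators and without atoms. They apply this to time-dependent coefficients. Our passage from a local estimate to a tent space bound is in the same spirit. I know of no derivation from their theorem of the full range above, or of uniqueness in that range.
- Haardt [Ha] develops the dyadic description of tent spaces and their relation to Triebel–Lizorkin spaces.

### What is new

The simplification comes from two observations.

1. The whole broken line $\tilde p_L$ comes from one fixed-time estimate for averages of $\nabla e^{-\tau L^*}h$ over small cubes (Lemma 3). Its proof uses the inequalities of Caccioppoli and Hölder. It gives a pointwise bound for a source in one time slab (Proposition 5).
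2. Uniqueness follows from the same bound. Cutting off a null solution at time $\delta^2$ produces a divergence-form source in one slab, whose effect vanishes as $\delta\to0$. There are no cases.

None of the machinery listed above is used, and no result of these papers is assumed. Theorem A is proved by the end of Section 6. As a by-product, Theorem C goes beyond the range $p_-(s,L)<p<\max\{p_-(-s,L^*),1\}'$ of [AH]: it includes the region $\tilde p_L(s)<p\le p_-(s,L)$.

We do not discuss the supplements in [AH] on Besov data and on $s=-1$.

## 2. Standard facts

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. A *weight* is a function $m=\langle\cdot-x\rangle^j$ with $j\in\mathbb R$. Constants may depend on $j$, but never on $x$.

**Fefferman–Stein inequality** [FS]. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$.

**Nikolskii's inequality** [T, §1.3]. If $H\in\mathcal S$ has spectrum in a fixed ball, then $\|H\|_\infty\lesssim\|H\|_r$ for every $r>0$.

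**Lions' theorem** [Li]. Let $m$ be a weight and $I=(t_0,t_1)$ a bounded interval. If the right side of (2) is finite, there is exactly one solution with $mu\in L^2(I;W^{1,2})$ and $u(t_0)=h$. It satisfies $mu\in C(\bar I;L^2)$ and
$$\sup_{t\in I}\|mu(t)\|_2+\|m\nabla u\|_{L^2(I\times\mathbb R^n)}\lesssim_{|I|}\|mh\|_2+\|m(|f|+|F|)\|_{L^2(I\times\mathbb R^n)}.\tag{2}$$
This is the usual theorem applied to $mu$, whose equation has bounded lower-order coefficients because $|\nabla m|\lesssim m$. We call such a $u$, for any weight, an *energy solution*.

**Gaffney estimates** [A, Ch. 2]. If $S_\tau$ is $e^{-\tau L}$, $\tau Le^{-\tau L}$ or $\sqrt\tau\,\nabla e^{-\tau L}$, then $\|1_US_\tau1_V\|_{2\to2}\lesssim e^{-c\,d(U,V)^2/\tau}$ for measurable sets $U,V$. The same holds for $L^*$.

**Smoothing** ([A, Ch. 3], [AE]). For $\|h\|_2=1$,
$$\begin{aligned}\|e^{-\tau L^*}h\|_{\rho'}&\lesssim\tau^{\frac n4-\frac n{2\rho}}&&(\rho_0<\rho\le2),\\ \|\nabla e^{-\tau L^*}h\|_{\rho'}&\lesssim\tau^{\frac n4-\frac n{2\rho}-\frac12}&&(q_+'<\rho\le2),\\ \|e^{-\tau L^*}h\|_{\dot C^\eta}&\lesssim\tau^{-\frac n4-\frac\eta2}&&(0<\eta<\sigma_0).\end{aligned}\tag{3}$$
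These are the usual reformulations of the definitions of $p_-$ and $q_+$. Nash's argument turns an $H^\rho$ bound for $e^{-\tau L}$ into an $H^\rho\to L^2$ bound, whose duals are the first and third lines. The second follows from the first, since $q_+\le\rho_0'$.

The constants in these facts do not change when $A$ is replaced by $A(R\,\cdot)$. We may therefore rescale parabolically.

We also need two elementary remarks. Poincaré's inequality along a chain of $O(\langle y-x\rangle)$ unit balls from $x$ to $y$ gives, for $N>0$,
$$\Big\|\langle\cdot-x\rangle^{-N-n-1}\Big(g-\fint_{B(x,1)}g\Big)\Big\|_2\lesssim\|\langle\cdot-x\rangle^{-N}\nabla g\|_2.\tag{4}$$
Every weak solution with locally square integrable sources satisfies, after modification on a null set of times,
$$u(t)-u(t')=\int_{t'}^tf+\operatorname{div}\int_{t'}^t(A\nabla u+F)\quad\text{in }\mathcal D'(\mathbb R^n).\tag{5}$$

## 3. Averages

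Let $I_\delta=(\delta^2/4,\delta^2]$. If $Q$ is the cube of side $\delta$ containing $x$, put
$$E_\delta g(x)=\Big(\fint_Q|g|^2\Big)^{1/2},\qquad W_\delta G(x)=\Big(\fint_{I_\delta}\fint_Q|G|^2\Big)^{1/2}.$$
For $r>0$ put
$$M_R^rg(x)=\big\|\langle y\rangle^{-N}g(x+Ry)\big\|_{L^r(dy)},$$
where $N$ is fixed so large that $Nr>n$ for all the exponents used. These averages vary slowly:
$$M^r_Rg(y)\lesssim\langle(x-y)/R\rangle^NM^r_Rg(x).\tag{6}$$

Let $r\le\rho$, $\kappa=n/r-n/\rho$ and $\delta\le R$. The weight in $M_R^r$ is comparable to a constant on each cube of side $\delta$. So the inclusion $\ell^r\subset\ell^\rho$ gives
$$M_R^\rho g\lesssim(R/\delta)^\kappa M^r_Rg\quad\text{if $g$ is constant on the cubes of side }\delta.\tag{7}$$
If moreover $1\le\rho\le2$, then Hölder's inequality and (7) give
$$\fint_{I_\delta}M_R^\rho G(t)\,dt\lesssim\fint_{I_\delta}M_R^\rho E_\delta G(t)\,dt\le M_R^\rho W_\delta G\lesssim(R/\delta)^\kappa M_R^rW_\delta G.\tag{8}$$

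The next lemma is a form of the almost diagonal estimate of Frazier and Jawerth [FJ].

**Lemma 1.** Let $0<p\le\infty$, $0<r<\min(p,2)$ and $\varepsilon>0$. For $a\in Y^p$ put
$$a_R^*=\sum_\delta\min(\delta/R,R/\delta)^\varepsilon\,M^r_{\max(\delta,R)}a_\delta .$$
Then $\|a^*\|_{Y^p}\lesssim\|a\|_{Y^p}$. Moreover,
$$M_R^ra_\delta\lesssim R^{-n/p}\|a\|_{Y^p}\quad(\delta\le R),\qquad a^*_R\lesssim R^{-n/p}\|a\|_{Y^p}.\tag{9}$$

*Proof.* If $\ell(Q)=R\ge\delta$, then $(\fint_Q|a_\delta|^r)^{1/r}\le R^{-n/p}\|a\|_{Y^p}$ by Hölder's inequality. Summing over cubes, and then over $\delta$, gives (9).

For the norm bound, fix $k\in\mathbb Z$ and write $\delta=2^kR$, $\lambda=\max(\delta,R)$. Because of the factor $2^{-\varepsilon|k|}$, it suffices to show that
$$\|(M_\lambda^ra_\delta)_R\|_{Y^p}\lesssim(1+|k|)\|a\|_{Y^p}.$$
For $p<\infty$, use $M^r_\lambda a_\delta\lesssim(\mathcal M|a_\delta|^r)^{1/r}$ and the Fefferman–Stein inequality in $L^{p/r}(\ell^{2/r})$.

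For $p=\infty$, fix $Q$ with side $\ell$ and centre $z$, and let $\omega=\langle\cdot\rangle^{-Nr}$. Jensen's inequality gives $(M_\lambda^ra_\delta)^2\lesssim\omega_\lambda*|a_\delta|^2$. If $\lambda\le\ell$, then $\fint_Q\omega_\lambda(x-y)\,dx\lesssim\omega_\ell(z-y)$. So the terms with $\lambda\le\ell$ contribute to $\fint_Q\sum_{R\le\ell}(M^r_\lambda a_\delta)^2$ at most a constant times
$$\int\omega_\ell(z-y)\sum_{\delta\le\ell}|a_\delta(y)|^2\,dy\lesssim\|a\|_{Y^\infty}^2.$$
At most $|k|$ terms remain, and (9) bounds each of them. ∎

Parts (a) and (b) of the next lemma are known [Am, Ha]. We include the short proofs.

**Lemma 2.**

(a) $\|G\|_{X^{s,p}}\approx\|(\delta^{-s}W_\delta G)\|_{Y^p}$. In particular, each $W_\delta G$ is bounded if $G\in X^{s,p}$.

(b) $X^{s_1,q}\subset X^{s,p}$ continuously if $q\le p$ and $s_1-n/q=s-n/p$.

(c) Let $r,\varepsilon$ be as in Lemma 1 and $\rho,\kappa$ as in (8). Let $G\in X^{\alpha-2,p}$ with $\alpha\ge\kappa+\varepsilon$, and put $a_\delta=\delta^{2-\alpha}W_\delta G$. Then for each $\phi\in\mathcal S$,
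$$\int_0^{R^2}|\phi_R|*|G(t)|\,dt\lesssim R^\alpha a_R^*.\tag{10}$$
Hence $\int_0^T\int_{B(x,1)}|G|$ is bounded in $x$, and $t\mapsto\int_0^tG$ belongs to $C([0,\infty);\mathcal S')$.

*Proof.* (a) For $p=\infty$, cover balls by cubes and cubes by balls. For $p<\infty$, put $G_\delta^\circ(x)^2=\int_{I_\delta}\fint_{B(x,\sqrt t)}|G|^2\,dy\,dt/t$. Covering $B(x,\delta)$ by cubes gives $G^\circ_\delta\lesssim M^r_\delta W_\delta G$.

Conversely, split a cube of side $\delta$ into $C_n$ equal cubes of diameter less than $\delta/2$. On one of them $G_\delta^\circ\gtrsim W_\delta G$. Hence $W_\delta G\lesssim M_\delta^rG_\delta^\circ$. Apply Lemma 1 to both inequalities.

(b) We use Hedberg's trick. Let $a_\delta=\delta^{-s_1}W_\delta G$ have norm $1$ in $Y^q$, and put $b=\sup_\delta a_\delta$. Then $\|b\|_q\le1$ and $a_\delta\le\min(b,\delta^{-n/q})$. For $q<p<\infty$, splitting the sum at $\delta=b^{-q/n}$ gives
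$$\sum_\delta\delta^{n/q-n/p}a_\delta\lesssim b^{q/p},\tag{11}$$
which proves the claim. For $p=\infty$ we may therefore assume $q\ge2$, and then Hölder's inequality on each cube suffices.

(c) Hölder's inequality gives $|\phi_R|*|g|\lesssim M_R^\rho g$. By (8), the left side of (10) is at most
$$C\sum_{\delta\le R}\delta^\alpha(R/\delta)^\kappa M_R^ra_\delta\le CR^\alpha a_R^*.$$
The last assertion follows from (9). ∎

## 4. The semigroup on small cubes

Call $(1/\rho,\sigma)\in[\frac12,1)\times[0,1]$ *admissible* if, for every weight $m$,
$$\|m\,E_\delta\nabla e^{-\tau L^*}h\|_{\rho'}\lesssim\delta^{\sigma-1}\|mh\|_2\qquad(h\in L^2,\ \delta\le1,\ \tfrac1{16}\le\tau\le1).\tag{12}$$
Let $\mathcal T$ be the convex hull of the three points $(\frac12,1)$, $(1/q_+',1)$ and $(1/\rho_0,\sigma_0)$.

**Lemma 3.** Every point of $\mathcal T$ is a limit of admissible points. Also, for $\rho_0<\rho\le2$ and $m,\tau$ as above,
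$$\|m\,e^{-\tau L^*}h\|_{\rho'}\lesssim\|mh\|_2.\tag{13}$$

*Proof.* Let $\Sigma$ be the set of points of $[\frac12,1]\times[0,1]$ at which (12) holds with $m=1$. It is convex by Hölder's inequality. By (3), it contains $(1/\rho,1)$ for $q_+'<\rho\le2$.

Let $w=e^{-\tau L^*}h$. The elliptic Caccioppoli inequality says that, on a cube $Q$ of side $\delta$ and for any $c\in\mathbb C$,
$$E_\delta\nabla w\lesssim\delta^{-1}\Big(\fint_{3Q}|w-c|^2\Big)^{1/2}+\delta\Big(\fint_{3Q}|L^*w|^2\Big)^{1/2}.$$
The bounds (3) apply both to $w$ and to $L^*w=e^{-\tau L^*/2}(L^*e^{-\tau L^*/2}h)$. Taking $c=0$ shows that $(1/\rho,0)\in\Sigma$ for $\rho_0<\rho\le2$. Taking for $c$ a value of $w$ on $Q$, and using $L^2\cap\dot C^\eta\subset L^\infty$ for $L^*w$, shows that $(1,\eta)\in\Sigma$ for $0<\eta<\sigma_0$. Hence $\mathcal T\subset\overline\Sigma$.

It remains to insert the weight. Let $(1/\rho,\sigma)=(1-\theta)P+\theta(\frac12,1)$ with $P\in\Sigma$ and $0<\theta\le1$. For unit cubes $Q,Q'$, Hölder's inequality between the bound at $P$ and the Gaffney estimate gives
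$$\|E_\delta\nabla e^{-\tau L^*}(1_{Q'}h)\|_{L^{\rho'}(Q)}\lesssim\delta^{\sigma-1}e^{-c\theta\,d(Q,Q')^2}\|h\|_{L^2(Q')}.$$
The Gaussian absorbs the ratio of the values of $m$ on $Q$ and $Q'$. Sum over $Q'$, and use Young's inequality on $\mathbb Z^n$ and $\ell^2\subset\ell^{\rho'}$. This proves (12) at $(1/\rho,\sigma)$, and $\theta$ may be arbitrarily small. The same argument derives (13) from the first line of (3). ∎

**Lemma 4.** Let $s>-1$ and $p>\min\{\tilde p_L(s),p_-(s,L)\}$. Then there are an admissible point $(1/\rho,\sigma)$ and $0<r<\min(p,\rho)$ such that
$$\varepsilon:=s+\sigma-\kappa>0,\qquad\text{where }\kappa=n/r-n/\rho.\tag{14}$$

*Proof.* Let $\Omega$ be the set of $(s,\xi)\in\mathbb R^2$ such that $s+\sigma>n(\xi-1/\rho)_+$ for some $(1/\rho,\sigma)\in\mathcal T$. It is open and convex.

The first vertex of $\mathcal T$ shows that $\Omega\supset\{s>-1,\ \xi\le\frac12\}$. The other two show that $\overline\Omega$ contains the point $(-1,1/q_+')$ and the ray $\xi=1/p_-+s/n$, $s\ge-\sigma_0$. By convexity, $\overline\Omega$ contains the graphs of $1/\tilde p_L$ and $1/p_-(\cdot,L)$, and $\Omega$ contains everything strictly below either graph.

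Thus $(s,1/p)\in\Omega$. By Lemma 3, the corresponding $(1/\rho,\sigma)$ can be replaced by a nearby admissible point. Take $r$ slightly below $\min(p,\rho)$. ∎

## 5. Zero initial data

We treat the two kinds of source together.

- **Source $\operatorname{div}F$.** Here $s>-1$ and $p>\tilde p_L(s)$. Take the exponents of Lemma 4, and put $a_\delta=\delta^{1-s}W_\delta F$.
- **Source $f$.** Here $s>0$ and $1/p<1/\rho_0+s/n$. Take $\sigma=0$, $\rho$ slightly above $\rho_0$, and $r$ slightly below $\min(p,\rho)$, so that (14) holds. Put $a_\delta=\delta^{2-s}W_\delta f$.

Since $\sigma\le1$, estimate (10) is available with $\alpha=s+1$. In the second case it is also available with $\alpha=s$.

**Proposition 5 (one slab).** Suppose that the source is supported in $I_\delta\times\mathbb R^n$ and that $a_\delta$ is bounded. Then the energy solution with $u(0)=0$ vanishes on $I_R$ for $R<\delta$. For $R\ge\delta$ it satisfies
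$$R^{-s}\sup_{t\in I_R}E_Ru(t)+R^{1-s}W_R\nabla u\lesssim(\delta/R)^\varepsilon M^r_Ra_\delta.\tag{15}$$

*Proof.* The vanishing follows from (2). For (15), rescale to $R=1$. Fix $x$ and let $m=\langle\cdot-x\rangle^{-N}$, so that $\|mg\|_\rho=M_1^\rho g(x)$.

If $\delta\ge\frac12$, then (2) and (7) bound the left side at $x$ by $CM_1^2a_\delta(x)\lesssim M_1^ra_\delta(x)$.

If $\delta\le\frac14$, then (2) on $(\frac14,1)$ bounds it by $C\|mu(\frac14)\|_2$. Let $h\in L^2$ with $\|m^{-1}h\|_2=1$, and put $w(t)=e^{-(1/4-t)L^*}h$. This is a backward energy solution with weight $m^{-1}$, so we may test the equation with it. For the source $\operatorname{div}F$, apply Cauchy–Schwarz on the cubes of side $\delta$, then Hölder's inequality, (12) and (8):
$$\begin{aligned}|(u(\tfrac14),h)|&=\Big|\int_{I_\delta}(F(t),\nabla w(t))\,dt\Big|\le\int_{I_\delta}\|mE_\delta F(t)\|_\rho\,\|m^{-1}E_\delta\nabla w(t)\|_{\rho'}\,dt\\ &\lesssim\delta^{2}\,\delta^{\sigma-1}\,\delta^{-\kappa}M_1^rW_\delta F(x)=\delta^\varepsilon M_1^ra_\delta(x).\end{aligned}$$
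For the source $f$, (13) and (8) give
$$|(u(\tfrac14),h)|\le\int_{I_\delta}\|mf(t)\|_\rho\|m^{-1}w(t)\|_{\rho'}\,dt\lesssim\delta^{2-\kappa}M_1^rW_\delta f(x)=\delta^\varepsilon M^r_1a_\delta(x).$$
Take the supremum over $h$. ∎

**Proposition 6 (existence).** If $a\in Y^p$, there is a weak solution $u\in C([0,\infty);\mathcal S')$ with $u(0)=0$ and
$$\|u\|_{X^{s,p}}+\|\nabla u\|_{X^{s-1,p}}\lesssim\|a\|_{Y^p}.$$

*Proof.* Let $u^\delta$ be the solution of Proposition 5 for the source restricted to $I_\delta$. Summing (15) gives
$$\sum_\delta\Big(R^{-s}\sup_{I_R}E_Ru^\delta+R^{1-s}W_R\nabla u^\delta\Big)\lesssim a_R^*.$$
So $u=\sum u^\delta$ converges in $L^2_{\rm loc}$ at each time and in $L^2_{\rm loc}(W^{1,2}_{\rm loc})$, and it is a weak solution. Lemmas 1 and 2(a) give the estimate. They also give $\sum|\nabla u^\delta|\in X^{s-1,p}$.

By Lemma 2(c), this last function and the source are locally integrable up to $t=0$. We may therefore sum the identities (5) for $u^\delta$ with $t'=0$, which gives
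$$u(t)=\int_0^tf+\operatorname{div}\int_0^t(A\nabla u+F).$$
By Lemma 2(c), this is continuous in $\mathcal S'$ and vanishes at $t=0$. ∎

**Proposition 7 (uniqueness).** Let $s>-1$ and $p>\tilde p_L(s)$. If $u$ is a weak solution with $f=F=0$, $u(0)=0$ and $\nabla u\in X^{s-1,p}$, then $u=0$.

*Proof.* Put $a_\delta=\delta^{1-s}W_\delta\nabla u$. By (5) and Lemma 2(c), $u(t)=\operatorname{div}\int_0^tA\nabla u$.

Take a radial $\phi\in C_c^\infty(B(0,1))$ with integral $1$. Let $\Gamma$ be the fundamental solution of $\Delta$, and put $K=\Gamma-\Gamma*\phi$. By the mean value property, $K$ is supported in the closed unit ball. It is integrable, and $g=\phi_\delta*g+\delta^2\operatorname{div}(K_\delta*\nabla g)$ for every distribution $g$. Hence, for $t\in I_\delta$,
$$u(t)=\operatorname{div}G(t),\qquad G(t)=\phi_\delta*\int_0^tA\nabla u+\delta^2K_\delta*\nabla u(t).$$
Apply (10) and (6) to the first term, and Young's inequality on neighbouring cubes to the second. This gives $W_\delta G\lesssim\delta^{s+1}a_\delta^*$.

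Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le\delta^2/4$, $\chi=1$ for $t\ge\delta^2$, and $|\chi'|\lesssim\delta^{-2}$. Each $W_R\nabla u$ is bounded, so (4) shows that $\chi u$ is an energy solution. Its initial value is $0$. Its source is $\chi'u=\operatorname{div}(\chi'G)$, which is supported in one slab and satisfies $\delta^{1-s}W_\delta(\chi'G)\lesssim a^*_\delta$.

For $R>\delta$, (15) and (9) now give
$$R^{-s}\sup_{t\in I_R}E_Ru(t)\lesssim(\delta/R)^\varepsilon M_R^ra^*_\delta\lesssim(\delta/R)^\varepsilon R^{-n/p}\|a^*\|_{Y^p}.$$
Let $\delta\to0$. ∎

## 6. Initial data and the proof of Theorem A

As in [AH], we remove the initial datum by subtracting its heat extension.

**Lemma 8.** If $s<1$, $0<p\le\infty$ and $g\in\dot H^{s,p}$, then $\|\nabla e^{t\Delta}g\|_{X^{s-1,p}}\lesssim\|g\|_{\dot H^{s,p}}$.

*Proof.* Let $a_\delta=\delta^{-s}\psi_\delta*g$ and $r<\min(p,2)$. Take $\theta$ with $\hat\theta\in C_c^\infty$ and $\theta(0)=1$. Nikolskii's inequality for $a_\delta(y+\delta\,\cdot)\theta$, followed by (6), gives
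$$|a_\delta(y)|\lesssim M_\delta^ra_\delta(y)\lesssim\langle(x-y)/\delta\rangle^NM_\delta^ra_\delta(x).$$

Let $\zeta\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal $1$ on the support of $\hat\psi$. Then $\nabla e^{t\Delta}a_\delta=\delta^{-1}k_\delta*a_\delta$, where $\hat k(\xi)=i\xi\,\zeta(\xi)e^{-t|\xi|^2/\delta^2}$. For $t\in I_R$, each Schwartz seminorm of $k$ is $O(\langle R/\delta\rangle^{-j})$ for every $j$. Also $M^r_\delta\le(R/\delta)^{n/r}M_R^r$ when $\delta\le R$.

Since $\nabla g=\sum\delta^s\nabla a_\delta$ in $\mathcal S'$, we obtain, for every $j$,
$$R^{1-s}W_R(\nabla e^{t\Delta}g)\lesssim\sum_\delta(R/\delta)^{1-s}\langle R/\delta\rangle^{-j}M^r_{\max(\delta,R)}a_\delta.$$
Apply Lemma 1 with $\varepsilon=1-s$. ∎

**Proof of Theorem A.** Uniqueness is Proposition 7.

Let $U(t)=e^{t\Delta}u_0$, and put $F_0=(A-\mathrm{Id})\nabla U$. By Lemma 8, $\nabla U$ and $F_0$ have norm at most $C\|u_0\|_{\dot H^{s,p}}$ in $X^{s-1,p}$. Both vanish if $u_0$ is constant.

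Let $v_0,v_1,v_2$ be the solutions of Proposition 6 for the sources $\operatorname{div}F_0$, $\operatorname{div}F$ and $f$. For $v_2$, use the exponents $(s_1,q)$ and then Lemma 2(b). Then $\mathcal E_Lu_0=U+v_0$ and $u=U+v_0+v_1+v_2$ solve their problems, with the stated bounds and continuity.

If $u_0\in L^2$, then $F_0\in L^2((0,\infty)\times\mathbb R^n)$. By (2), the series defining $v_0$ converges to the unweighted energy solution. Hence $U+v_0$ is the energy solution $e^{-tL}u_0$. ∎

## 7. Proof of Theorem B

Take the exponents of Lemma 4, and put $a_\delta=\delta^{1-s}W_\delta\nabla u$. By (4), $u(t)\in\mathcal S'$ for almost every $t$. Then (5) and Lemma 2(c) show that $u$ extends to an element of $C([0,\infty);\mathcal S')$.

Let $\phi\in\mathcal S$, $0\le t\le R^2$ and $t'\in I_R$. By (5),
$$\phi_R*\nabla u(t)=\phi_R*\nabla u(t')+\phi_R*\nabla\operatorname{div}\int_{t'}^tA\nabla u .$$
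Move the two outer derivatives in the last term onto $\phi_R$, average over $t'$, and use (10). This gives the first estimate in
$$|\phi_R*\nabla u(t)|\lesssim R^{s-1}a_R^*,\qquad R^{-s}|\psi_R*u(t)|\lesssim a_R^*\qquad(0\le t\le R^2).\tag{16}$$
The second follows from it, because $\psi=\operatorname{div}\Psi$ for a Schwartz field $\Psi$.

From now on take $\hat\phi=\sum_{\delta\ge1}\hat\psi(\delta\,\cdot)$, with $\hat\phi(0)=1$.

*Part 1.* By (16) and Lemma 1, the series $\sum\psi_\delta*u_0$ defines some $g\in\dot H^{s,p}$ with $\|g\|_{\dot H^{s,p}}\lesssim\|\nabla u\|_{X^{s-1,p}}$. By (16) and (9),
$$\nabla u_0-\sum_{\delta<R}\psi_\delta*\nabla u_0=\phi_R*\nabla u_0=O(R^{s-1-n/p})\to0\qquad(R\to\infty).$$
So $u_0-g$ is a constant $c$. Theorem A gives $u=\mathcal E_Lg+c$ and the reverse inequality.

*Part 2.* Let $R\to0$. If $p\ge1$, then $a_R^*\to0$ in $L^1_{\rm loc}$ because $a^*\in Y^p$. If $p<1$, then (9) gives
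$$\|R^{s-1}a^*_R\|_1\lesssim R^{s-1+n-n/p}\|a_R^*\|_p^p\to0.$$
In both cases (16) gives $\nabla u_0=\lim\phi_R*\nabla u_0=0$. So $u_0$ is constant, and $u=u_0$ by Proposition 7. ∎

**Remark (heat equation).** The additional exponents in [AH, Theorem 1.1] are also covered. Suppose $u=e^{t\Delta}u_0$ and $\hat\phi\in C_c^\infty$. Then $\phi_R*\nabla u_0=(e^{-t\Delta}\phi_R)*\nabla u(t)$. Averaging over $t\in I_R$ gives (16) at time $0$ for all $s$ and $p$. So Lemma 8 is an equivalence, and the conclusions about $u_0$ in Parts 1 and 2 hold.

For a caloric $u$ with $\nabla u\in X^{s-1,p}$ at the endpoint $p=\frac n{n+s+1}<1$, (11) gives $\nabla u\in L^1((0,\infty)\times\mathbb R^n)$. Hence $u\in C([0,\infty);\mathcal S')$. Testing with a backward heat flow of a Schwartz function then gives $u=e^{t\Delta}u(0)$.

## 8. Proof of Theorem C

Keep the notation of Section 7.

*Step 1: forward regularity.* There are $\nu\ge\max(p,2)$ and $\mu>s$ such that, with $m=\langle\cdot-x\rangle^{-N-n-1}$ and any $k\ge0$,
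$$\|mE_\delta\nabla\partial_\tau^ke^{-\tau L}h\|_\nu\lesssim_k\delta^{\mu-1}\|mh\|_2\qquad(\delta\le1,\ \tfrac18\le\tau\le1).\tag{17}$$
First let $k=0$, allowing $\tau\ge\frac1{16}$. If $p\le2$, take $(\nu,\mu)=(2,1)$ and use the Gaffney estimate. If $p>2$, Lemma 4 for $(L^*,-s,p')$ gives exponents $\rho_1,\sigma_1,r_1,\kappa_1$, and we may increase $r_1$ so that $r_1>1$. Then (12) and (7) give (17) with $\nu=r_1'$ and $\mu=\sigma_1-\kappa_1$.

For $k\ge1$, write $\partial_\tau^ke^{-\tau L}=e^{-\tau L/2}(-Le^{-\tau L/(2k)})^k$. The last factor is bounded for the norm $\|m\,\cdot\|_2$ by the Gaffney estimates. By density, (17) extends to energy solutions with $mh\in L^2$.

*Step 2: a majorant for times in $J=[\frac15,1]$.* Apply (17) to $u-\fint_{B(x,1)}u(t_0)$, started at a time $t_0\in I_{1/4}$. Use (4), average over $t_0$, and use (8). This gives
$$\|mE_\delta\nabla\partial^k_tu(t)\|_\nu\lesssim\delta^{\mu-1}a_1^*(x)\qquad(t\in J).$$
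Put $V_k=\int_J(|\nabla\partial_t^ku|+|\nabla\partial_t^{k+1}u|)\,dt$, so that $|\nabla\partial_t^ku(t)|\lesssim V_k$ for $t\in J$. By Minkowski's inequality and $p\le\nu$, we have $\|E_\delta V_k\|_{L^p(Q)}\lesssim\delta^{\mu-1}\inf_Qa_1^*$ for each unit cube $Q$. Hence
$$\|E_\delta V_k\|_p\lesssim\delta^{\mu-1}\|a_1^*\|_p\qquad(\delta\le1).$$

Let $b_\delta^k=\sup_{t\in J}\delta^{-s}|\psi_\delta*\partial_t^ku(t)|$. For $\delta\le1$, the identity $\psi=\operatorname{div}\Psi$ and (8) give $b^k_\delta\lesssim\delta^{1-s}M_\delta^rE_\delta V_k$. Since $M^r_\delta$ is bounded on $L^p$,
$$\|b_\delta^k\|_p\lesssim\delta^{\mu-s}\|a_1^*\|_p\qquad(\delta\le1).\tag{18}$$
For $\delta>1$, (16) gives $b_\delta^0\lesssim a_\delta^*$. The equation $\partial_t^{k+1}u=\operatorname{div}A\nabla\partial_t^ku$ and (8) give $b_\delta^{k+1}\lesssim\delta^{\kappa-s-1}M^r_\delta E_1V_k$. As $\mu>s$ and $\kappa<s+1$, it follows that $b^k\in Y^p$ for every $k$.

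*Step 3: smoothness.* Both $u(t)-u_0$ and $\partial_t^{k+1}u(t)$ are divergences of fields whose absolute values have bounded integrals over unit balls. Their convolutions with $\phi_R$ are therefore $O(1/R)$ as $R\to\infty$, so they equal their Littlewood–Paley series. Thus $\partial_t^ku(t)\in\dot H^{s,p}$ for all $k\geq0$.

Each function $t\mapsto\psi_\delta*u(t)(x)$ is smooth. Dominated convergence, with the majorants $b^k$, shows that $u\in C^\infty(J;\dot H^{s,p})$. The interiors of the intervals $R^2J$ cover $(0,\infty)$, so rescaling gives smoothness on $(0,\infty)$.

*Step 4: the endpoints.* For $t\in R^2J$, the rescaled form of (18) and estimate (16) give
$$\|(\delta^{-s}\psi_\delta*u(t))_{\delta\le R}\|_{Y^p}\lesssim\|a_R^*\|_p,\qquad\delta^{-s}|\psi_\delta*u(t)|\lesssim a_\delta^*\quad(\delta>R).$$
Hence $\|u(t)\|_{\dot H^{s,p}}\lesssim\|(a^*_\delta)_{\delta\ge R}\|_{Y^p}$. This is at most $C\|u_0\|_{\dot H^{s,p}}$, and it tends to $0$ as $t\to\infty$.

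As $t\to0$, we have $\|a_R^*\|_p\to0$, and $\psi_\delta*u(t)\to\psi_\delta*u_0$ pointwise for each $\delta$. Dominated convergence with the majorant $a^*$ gives $u(t)\to u_0$ in $\dot H^{s,p}$. This also gives the lower bound for the supremum. ∎

## References

[A] P. Auscher, *On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates*, Mem. Amer. Math. Soc. 186 (2007), no. 871.

[AE] P. Auscher, M. Egert, *Boundary value problems and Hardy spaces for elliptic systems with block structure*, Progress in Mathematics 346, Birkhäuser, 2023.

[AH] P. Auscher, H. Hou, *On well-posedness for parabolic Cauchy problems of Lions type with rough initial data*, arXiv:2406.15775. We refer to the version of June 2024.

[AH2] P. Auscher, H. Hou, *On well-posedness and maximal regularity for parabolic Cauchy problems on weighted tent spaces*, arXiv:2311.04844.

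[AHLR] P. Auscher, H. Hou, E. Lorist, A. Rosén, *Form domination and tent space estimates for operators on the half-space*, arXiv:2609.29712.

[Am] A. Amenta, *Interpolation and embeddings of weighted tent spaces*, J. Fourier Anal. Appl. 24 (2018), 108–140.

[AMP] P. Auscher, S. Monniaux, P. Portal, *On existence and uniqueness for non-autonomous parabolic Cauchy problems with rough coefficients*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 387–471.

[AP] P. Auscher, P. Portal, *Stochastic and deterministic parabolic equations with bounded measurable coefficients in space and time: well-posedness and maximal regularity*, arXiv:2310.06460.

[FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

[FS] C. Fefferman, E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.

[Ha] L. Haardt, *A coherent theory of tent spaces and homogeneous Triebel–Lizorkin spaces*, arXiv:2602.20305.

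[Ho] H. Hou, *On well-posedness for non-autonomous parabolic Cauchy problems with rough initial data*, arXiv:2505.09387.

[Li] J.-L. Lions, *Sur les problèmes mixtes pour certains systèmes paraboliques dans des ouverts non cylindriques*, Ann. Inst. Fourier 7 (1957), 143–182.

[T] H. Triebel, *Theory of function spaces*, Birkhäuser, 1983.

[Z] W. Zatoń, *Tent space well-posedness for parabolic Cauchy problems with rough coefficients*, J. Differential Equations 269 (2020), 11086–11164.
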